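\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\ue}{\stackrel{u}{\sim}}
\newcommand{\qe}{\stackrel{q}{\sim}}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Kk}{\mathcal K}
\newcommand{\bh}{\mathcal B(\Hh)}
\newcommand{\F}{\mathcal F_n}
\newcommand{\On}{\mathcal O_n}
\newcommand{\z}{\mathbf z}

\begin{document}

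\title[A commutative corner]{Extensions of pure states to $\On$,
endomorphisms of $\bh$, and a commutative corner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho$ be a periodic pure state of the gauge-invariant subalgebra of the
Cuntz algebra $\On$, essential if $n=\infty$. Fowler and Laca parameterized the
extensions of $\rho$ to $\On$ by the probability measures on the circle,
classified them up to unitary equivalence, and classified the associated
endomorphisms of $\bh$ up to conjugacy. We give a short proof of these theorems
in full. It rests on one computation: the compression of $\On$ by the support
projection of $\rho$ generates a copy of $C(\TT)$.
\end{abstract}

\maketitle

\section*{Introduction.}

Let $\Hh$ be a Hilbert space. By an \emph{endomorphism} of $\bh$ we mean a normal
unital ${}^*$-homomorphism from $\bh$ to itself, and we call two endomorphisms
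\emph{conjugate} when a unitary between their Hilbert spaces transforms one into
the other. Fowler and Laca \cite{fl} classified a large family of endomorphisms
up to conjugacy by solving an extension problem for pure states. Our purpose is
to simplify the proofs of both the extension theorem and the classification.

Fix $2\le n\le\infty$, and let $\On$ be the Cuntz algebra \cite{cun}, with
generating isometries $v_a$. A representation $\sigma$ of $\On$ on $\Hh$ is
\emph{essential} if $\sum_a\sigma(v_av_a^*)=I$, as is automatic for finite $n$.
In that case
\[
\Ad\sigma(A):=\sum_a\sigma(v_a)A\sigma(v_a)^*,\qquad A\in\bh,
\]
is an endomorphism \cite{arv,laca1}. One source of such representations is the
fixed-point algebra $\F$ of the gauge action $\gamma_\lambda(v_a)=\lambda v_a$:
take a pure state $\rho$ of $\F$, extend it to $\On$, and apply the GNS
construction. The available extensions depend on the period $p$ of $\rho$ under
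the shift, whose definition is recalled in Section~\ref{sec:prelim}.

Extensions for $p=1$ were constructed by Laca \cite{laca1} and by Bratteli,
Jorgensen and Price \cite{bjp}, and Laca \cite{laca2} proved that an aperiodic
pure state has just one extension. Fowler \cite{fowler} found that the
extensions of a periodic pure product state correspond to the probability
measures on $\TT$. The main theorem of Fowler and Laca \cite[Theorem~3.5]{fl}
establishes this for all periodic pure states and decides when two extensions
are equivalent. Their proof builds representations of $\On$ on sums of $p$
tensor products and computes the intertwiners between them. It then decomposes
the GNS representation of an arbitrary extension over $\F$ and recognizes it as
one of these models. Three further intertwining unitaries are constructed by
hand to account for changes of $\rho$.

Here we compute in the bidual $\On^{**}$ instead. Let $e$ be the support
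projection of $\rho$. Periodicity provides an isometry $w\in\On$ of degree $p$
which commutes with $e$, and we show that $e\On e$ lies in the $C^*$-algebra
generated by $U=we$. The gauge action rotates $U$, so this algebra is $C(\TT)$.
As the extensions of $\rho$ are exactly the states carried by $e$, they are the
states of $C(\TT)$. No representation has to be decomposed, and a change of
$\rho$ is handled by transporting the pair $(e,U)$.

Compression is an old tool in the study of state extensions; see Anderson
\cite{and}, and Batty \cite{bat} for simplexes of extensions. The closest
precedent we know is an argument of Bratteli and Kishimoto \cite[Lemma~4]{bk},
who use the same projection to show that $e\On e=\CC e$ when $\rho$ is aperiodic
and $n$ is finite. The vanishing half of our Proposition~\ref{prop:corner} is
their argument. What we add is the identification of the corner in the periodic
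case and the deduction from it of the theorems of \cite{fl}. The corner plays
the part of the isotropy algebra of Exel and Pitts \cite{ep}, and our passage
from its representations to those of $\On$ is a form of induction \cite{rie}.

Section~\ref{sec:prelim} collects what we need about supports and shifts. In
Section~\ref{sec:corner} we compute the corner and attach a representation of
$\On$ to each representation of $C(\TT)$. The extension theorem is
Theorem~\ref{thm:ext}; apart from textbook facts its proof uses only these two
sections, and its first three parts follow directly from
Proposition~\ref{prop:corner}. Section~\ref{sec:endo} derives the conjugacy
classification \cite[Theorem~4.1]{fl}, and Section~\ref{sec:example} gives an
example. No result of \cite{fl} is used. Numbered references to \cite{fl} and
\cite{bk} are to the arXiv versions.

\section{Preliminaries.}\label{sec:prelim}

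For a multi-index $s=(s_1,\dots,s_k)$ put $\abs s=k$ and
$v_s=v_{s_1}\cdots v_{s_k}$. The space
\[
\Gg_k:=\{y\in\On:\gamma_\lambda(y)=\lambda^ky\text{ for all }\lambda\in\TT\}
\]
of elements of degree $k\in\ZZ$ is the closed span of the $v_sv_t^*$ with
$\abs s-\abs t=k$. These spaces span a dense subspace of $\On$, and $\Gg_0=\F$.
For $k\ge0$ we have $\Gg_k=\F v_1^k$, because $y=(yv_1^{*k})v_1^k$.

We write $\ue$ for unitary equivalence and $\qe$ for quasi-equivalence. The two
shifts of a positive functional $\rho$ on $\F$ are
\[
\alpha^*\rho(x):=\sum_a\rho(v_axv_a^*)
\qquad\text{and}\qquad
\beta^*\rho(x):=\rho(v_1^*xv_1).
\]
A state $\rho$ is \emph{essential} if every $\alpha^{*k}\rho$ is a state; this
is no restriction for finite $n$. Its \emph{quasi-orbit} then consists of the
quasi-equivalence classes of all the $\alpha^{*k}\rho$ and $\beta^{*k}\rho$,
$k\ge0$. It is \emph{periodic} if $\alpha^{*p}\rho\qe\rho$ for some $p\ge1$, and
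the least such $p$ is its \emph{period}.

We regard $\F^{**}$ as a von Neumann subalgebra of $\On^{**}$, and we extend
states, representations and automorphisms normally to the biduals without
changing their names. Let $\rho$ be a pure state of $\F$ with GNS triple
$(\pi,\Hh,\xi)$, let $e_\rho\in\F^{**}$ be its support projection, and let
$c_\rho$ be the central cover of $e_\rho$ in $\F^{**}$. Then $\pi$ identifies
$\F^{**}c_\rho$ with $\bh$, and $e_\rho$ with the projection onto $\CC\xi$. We
use the following standard facts; see \cite[Chapter~3]{ped} and
\cite[Theorem~5.2.2]{mur}.
\begin{enumerate}
\item[(S1)] $\rho(e_\rho)=1$, and $e_\rho xe_\rho=\rho(x)e_\rho$ for $x\in\F$.
Conversely, if a state $\phi$ and a nonzero projection $f\in\F^{**}$ satisfy
$fxf=\phi(x)f$ for all $x\in\F$, then $\phi$ is pure and $f=e_\phi$.
\item[(S2)] A state $\phi$ of $\F$ is quasi-equivalent to $\rho$ if and only if
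$\phi(c_\rho)=1$. If $\omega$ is pure, then $c_\omega=c_\rho$ when
$\omega\ue\rho$, and $c_\omega c_\rho=0$ otherwise.
\item[(S3)] (Kadison transitivity.) The unitary group of $\F$ acts transitively,
through $\pi$, on the unit vectors of $\Hh$.
\end{enumerate}

\begin{lemma}\label{lem:support}
Let $\rho$ and $\omega$ be pure states of $\F$, and let $k\ge0$.

\textup{(1)} If $r\in\Gg_k$ is an isometry, then $x\mapsto\rho(r^*xr)$ is a pure
state of $\F$ with support $re_\rho r^*$. In particular $\beta^{*k}\rho$ is pure.

\textup{(2)} If $e_\omega\Gg_ke_\rho\ne0$, then $\omega\ue\beta^{*k}\rho$.
\end{lemma}

\begin{proof}
(1) The nonzero projection $f=re_\rho r^*$ lies in $\F^{**}$ and satisfies
$fxf=re_\rho(r^*xr)e_\rho r^*=\rho(r^*xr)f$, so (S1) applies.

(2) By (1), $e_\omega\Gg_ke_\rho=e_\omega\F v_1^ke_\rho
=e_\omega\F e_{\beta^{*k}\rho}v_1^k$. By (S2) this vanishes unless
$\omega\ue\beta^{*k}\rho$.
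\end{proof}

The next lemma restates the definitions of period and quasi-orbit in terms of
$\beta^*$ alone. It is known (see \cite[\S3]{laca2} and \cite[\S1]{fl}), but we
include a proof.

\begin{lemma}\label{lem:period}
Let $\rho$ be a pure essential state of $\F$ with period $p$.

\textup{(1)} For $k\ge0$, we have $\beta^{*k}\rho\ue\rho$ if and only if $p$
divides $k$.

\textup{(2)} A pure essential state $\omega$ has the same quasi-orbit as $\rho$
if and only if $\omega\ue\beta^{*k}\rho$ for some $k\ge0$, and then $\omega$ has
period $p$.
\end{lemma}

\begin{proof}
Put $\alpha(x)=\sum_av_axv_a^*$ for $x\in\F^{**}$, so that
$\alpha^{*k}\rho=\rho\circ\alpha^k$. Let $\On^{**}$ act on the space $\Hh$ of the
universal representation, and let brackets denote closed linear span. Since
$\F v_1=\Gg_1=[\bigcup_av_a\F]$, every pure state $\omega$ satisfies
\[
c_{\beta^*\omega}\Hh=[\F v_1e_\omega\Hh]
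=\bigoplus_av_a[\F e_\omega\Hh]=\alpha(c_\omega)\Hh.
\]
Thus $c_{\beta^*\omega}=\alpha(c_\omega)$. By (S2), $\beta^*$ acts on the
equivalence classes of pure states, and
\[
\alpha^{*k}\rho\qe\omega
\iff\rho(\alpha^k(c_\omega))=1
\iff\rho\ue\beta^{*k}\omega.
\]
Taking $\omega=\rho$ shows that the class of $\rho$ lies on a cycle of $\beta^*$
of length exactly $p$, which is (1). Taking $\omega=\beta^{*j}\rho$ with
$j+k\in p\ZZ$ shows that the class of $\alpha^{*k}\rho$ lies on this cycle too.
So the cycle is the quasi-orbit of $\rho$. The same reasoning applies to every
pure essential state whose class is on the cycle, and (2) follows.
\end{proof}

\section{A commutative corner and its representations.}\label{sec:corner}

\begin{notation}\label{not:linking}
From now on $\rho$ is a pure essential state of $\F$ with period $p$, support
$e$, and GNS triple $(\pi_0,\Hh_0,\xi_0)$. As in \cite{fl}, a \emph{linking
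vector} is a vector $\xi_p\in\Hh_0$ whose vector state is $\beta^{*p}\rho$. One
exists by Lemma~\ref{lem:period}, and since $\pi_0$ is irreducible the others
are its multiples $\lambda\xi_p$, $\lambda\in\TT$. Fix $\xi_p$. The formula
\[
S\pi_0(x)\xi_0:=\pi_0(v_1^pxv_1^{*p})\xi_p,\qquad x\in\F,
\]
defines an isometry of $\Hh_0$, as the right side has squared norm $\rho(x^*x)$.
The projection $\pi_0(v_1^pv_1^{*p})$ preserves the norm of $\xi_p$, so
$S\xi_0=\xi_p$, and we put $\xi_{mp}:=S^m\xi_0$ for $m\ge0$. These are the
vectors so denoted in \cite{fl}, where $S$ appears as $S_1^p|_{\Hh_0}$.

We write $\z\in C(\TT)$ for the identity function, and
$\tau_\lambda f(z):=f(\lambda z)$ for $f\in C(\TT)$ and $\lambda\in\TT$.
\end{notation}

By (S3) there is a unitary $u\in\F$ with $\pi_0(u)\xi_p=\xi_0$. Put
\[
w:=uv_1^p\in\Gg_p,\qquad U:=we.
\]

\begin{prop}\label{prop:corner}
The isometry $w$ commutes with $e$, and $U$ is a unitary of $e\On^{**}e$ with
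spectrum $\TT$. There is a unital completely positive map $E:\On\to C(\TT)$ such
that $eye=E(y)(U)$ for all $y\in\On$. For $y\in\Gg_k$ with $k\ge0$,
\begin{equation}\label{eq:E}
E(y)=\begin{cases}
\ip{\pi_0(yv_1^{*k})\xi_k}{\xi_0}\,\z^{k/p}&\text{if }k\in p\ZZ,\\
0&\text{if }k\notin p\ZZ.
\end{cases}
\end{equation}
\end{prop}

\begin{proof}
For $x\in\F$ we have $\rho(w^*xw)=\ip{\pi_0(u^*xu)\xi_p}{\xi_p}=\rho(x)$, so
$wew^*=e$ by Lemma~\ref{lem:support}(1). Hence $we=ew$ and $U^*U=UU^*=e$. Each
$\gamma_\lambda$ fixes $e$ and sends $U$ to $\lambda^pU$. The spectrum of $U$ in
$e\On^{**}e$ is therefore invariant under rotations, so it is $\TT$, and
$f\mapsto f(U)$ is an isomorphism of $C(\TT)$ onto $C^*(U)$.

Let $y\in\Gg_k$ with $k\ge0$. If $p$ does not divide $k$, then $eye=0$ by
Lemmas~\ref{lem:support}(2) and~\ref{lem:period}(1). If $k=mp$, then
$yw^{*m}\in\F$, and
\[
eye=e(yw^{*m})w^me=e(yw^{*m})e\,U^m=\rho(yw^{*m})\,U^m.
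\]
Taking adjoints and closed spans gives $e\On e\subseteq C^*(U)$. So $E$ exists,
and it is unital and completely positive because it is a compression followed by
an isomorphism.

Finally, $\xi_p=\pi_0(u^*)\xi_0$ gives
$S\pi_0(x)\xi_0=\pi_0(v_1^pxw^*)\xi_0$. Hence $\xi_k=\pi_0(v_1^kw^{*m})\xi_0$
for $k=mp$, and $\rho(yw^{*m})=\ip{\pi_0(yv_1^{*k})\xi_k}{\xi_0}$.
\end{proof}

\begin{remark}\label{rem:phase}
By \eqref{eq:E}, the map $E=E[\rho,\xi_p]$ does not depend on $u$, and
$E(x)=\rho(x)1$ for $x\in\F$. For the linking vector $\lambda\xi_p$ we may use
$\bar\lambda u$ in place of $u$, which turns $U$ into $\bar\lambda U$. This and
\eqref{eq:E} give
\begin{equation}\label{eq:phase}
E[\rho,\lambda\xi_p]=\tau_\lambda\circ E,
\qquad
E\circ\gamma_\lambda=\tau_{\lambda^p}\circ E.
\end{equation}
Moreover $e\Gg_pe=\CC U$, so \emph{every element of norm one in $e\Gg_pe$ is the
unitary $U$ belonging to some linking vector.}
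\end{remark}

\begin{notation}\label{not:sigma}
Let $\theta$ be a unital representation of $C(\TT)$ on a Hilbert space
$\Kk_\theta\ne0$. We denote by $\sigma_\theta=\sigma[\rho,\xi_p,\theta]$ the
minimal Stinespring dilation of $\theta\circ E$. Thus $\sigma_\theta$ represents
$\On$ on a Hilbert space containing $\Kk_\theta$ as a cyclic subspace, and the
compression of $\sigma_\theta(y)$ to $\Kk_\theta$ is $\theta(E(y))$. These
properties determine $\sigma_\theta$ up to unitary equivalence
\cite[Chapter~4]{pau}.
\end{notation}

\begin{prop}\label{prop:sigma}
\textup{(1)} $\sigma_\theta(e)$ is the projection onto $\Kk_\theta$, and
$\sigma_\theta(w)$ and $\sigma_\theta(w^*)$ act on $\Kk_\theta$ as $\theta(\z)$
and $\theta(\z)^*$.

\textup{(2)} Two representations $\theta$ and $\psi$ of $C(\TT)$ are unitarily
equivalent exactly when $\sigma_\theta$ and $\sigma_\psi$ are, and disjoint
exactly when $\sigma_\theta$ and $\sigma_\psi$ are.
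\end{prop}

\begin{proof}
(1) Each unit vector of $\Kk_\theta$ implements $\rho$ on $\F$, and so is fixed
by $\sigma_\theta(e)$. The contraction $\sigma_\theta(U)$ therefore compresses
to the unitary $\theta(E(w))=\theta(\z)$ on $\Kk_\theta$, which forces
$\Kk_\theta$ to reduce it. Thus
\[
\sigma_\theta(e)\sigma_\theta(\On)\Kk_\theta
=\sigma_\theta(e\On e)\Kk_\theta
\subseteq\sigma_\theta(C^*(U))\Kk_\theta\subseteq\Kk_\theta.
\]
As $\Kk_\theta$ is cyclic, it is the whole range of $\sigma_\theta(e)$. The rest
follows from $we=U$ and $w^*e=U^*$.

(2) An intertwiner $T$ of $\sigma_\theta$ and $\sigma_\psi$ also intertwines the
images of $e$, so by (1) it restricts to an intertwiner
$\Kk_\theta\to\Kk_\psi$ of $\theta$ and $\psi$. The restriction is unitary if
$T$ is unitary, and it is nonzero if $T$ is nonzero because $\Kk_\theta$ is
cyclic. Conversely, by uniqueness of minimal dilations, the assignment
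$\theta\mapsto\sigma_\theta$ respects unitary equivalence and direct sums. In
particular, a common subrepresentation of $\theta$ and $\psi$ yields one of
$\sigma_\theta$ and $\sigma_\psi$.
\end{proof}

\begin{prop}\label{prop:compare}
Let $\omega$ be a second periodic pure essential state of $\F$.

\textup{(1)} If $\omega$ has the same quasi-orbit as $\rho$, then it has a
linking vector $\zeta$ such that
$\sigma[\rho,\xi_p,\theta]\ue\sigma[\omega,\zeta,\theta]$ for all $\theta$.

\textup{(2)} If $\sigma[\rho,\xi_p,\theta]\ue\sigma[\omega,\zeta',\psi]$ for
some linking vector $\zeta'$, then $\omega$ has the same quasi-orbit as $\rho$,
and $\theta\ue\psi\circ\tau_\lambda$ for some $\lambda\in\TT$.
\end{prop}

\begin{proof}
(1) By Lemma~\ref{lem:period}(2) and (S3), $\omega=\rho(r^*\cdot r)$ where
$r=u'v_1^k$ for some $k\ge0$ and some unitary $u'\in\F$. Then $e_\omega=rer^*$,
and $rUr^*=e_\omega(rwr^*)e_\omega$ is an element of norm one in
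$e_\omega\Gg_pe_\omega$. By Remark~\ref{rem:phase} it belongs to a linking
vector $\zeta$ for $\omega$. From
\[
e_\omega ye_\omega=r\,e(r^*yr)e\,r^*=E(r^*yr)(rUr^*)
\]
we read off $E[\omega,\zeta](y)=E(r^*yr)$. So the isometry
$V=\sigma_\theta(r)|_{\Kk_\theta}$ satisfies
$V^*\sigma_\theta(y)V=\theta(E[\omega,\zeta](y))$. Its range is cyclic, because
$\sigma_\theta(r^*)$ maps it onto $\Kk_\theta$. Hence $\sigma_\theta$ is also a
minimal dilation of $\theta\circ E[\omega,\zeta]$.

(2) By Proposition~\ref{prop:sigma}(1), $\sigma_\theta(e_\omega)$ is nonzero and
the range of $\sigma_\theta(e)$ is cyclic. Hence $e_\omega\Gg_ke\ne0$ for some
$k\in\ZZ$. Lemma~\ref{lem:support}(2) gives $\omega\ue\beta^{*k}\rho$ if
$k\ge0$, and, after taking adjoints, $\rho\ue\beta^{*\abs k}\omega$ if $k<0$.
Either way the quasi-orbits agree. Take $\zeta$ from (1) and write
$\zeta'=\lambda\zeta$. By \eqref{eq:phase},
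\[
\sigma[\omega,\zeta,\theta]\ue\sigma[\omega,\lambda\zeta,\psi]
\ue\sigma[\omega,\zeta,\psi\circ\tau_\lambda],
\]
and Proposition~\ref{prop:sigma}(2) gives $\theta\ue\psi\circ\tau_\lambda$.
\end{proof}

\section{The extensions of a periodic pure state.}\label{sec:ext}

We can now prove the main theorem of \cite{fl}. The set of Borel probability
measures on $\TT$ is denoted by $P(\TT)$.

\begin{theorem}[Fowler--Laca]\label{thm:ext}
Let $2\le n\le\infty$, let $\rho$ be a pure essential state of $\F$ with finite
period $p$, and let $\xi_p$ be a linking vector, with associated vectors
$\xi_{mp}$ as in Notation~\ref{not:linking}.

\medskip

\textup{(1)} To each $\mu\in P(\TT)$ there corresponds exactly one state
$\tilde\rho[\mu,\xi_p]$ of $\On$ which satisfies, whenever
$k=\abs s-\abs t\ge0$,
\[
\tilde\rho[\mu,\xi_p](v_sv_t^*)=
\begin{cases}
\ip{\pi_0(v_sv_t^*v_1^{*k})\xi_k}{\xi_0}\displaystyle\int_\TT z^{k/p}\,d\mu(z)
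&\text{if }k\in p\ZZ,\\
0&\text{if }k\notin p\ZZ.
\end{cases}
\]
Its restriction to $\F$ is $\rho$.

\medskip

\textup{(2)} Every extension of $\rho$ to a state of $\On$ has this form.

\medskip

\textup{(3)} The correspondence $\mu\mapsto\tilde\rho[\mu,\xi_p]$ is an affine
isomorphism from $P(\TT)$ to the set of extensions of $\rho$, under which the
pure extensions correspond to the point masses.

\medskip

\textup{(4)} The states $\tilde\rho[\mu,\xi_p]$ and $\tilde\rho[\nu,\xi_p]$ are
unitarily equivalent exactly when $\mu$ and $\nu$ are equivalent, and disjoint
exactly when $\mu$ and $\nu$ are mutually singular.

\medskip

\textup{(5)} Let $\omega$ be a pure essential state of $\F$.

\qquad\textup{(a)} If $\omega$ has the same quasi-orbit as $\rho$, then it has
period $p$, and it has a linking vector $\zeta$ such that
$\tilde\rho[\mu,\xi_p]\ue\tilde\omega[\mu,\zeta]$ for all $\mu\in P(\TT)$.

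\qquad\textup{(b)} If $\omega$ is periodic and
$\tilde\rho[\mu,\xi_p]\ue\tilde\omega[\nu,\zeta]$ for some linking vector
$\zeta$, then the quasi-orbits of $\rho$ and $\omega$ coincide and $\mu$ is
equivalent to a translate of $\nu$.
\end{theorem}

\begin{proof}
(1) Define
\[
\tilde\rho[\mu,\xi_p](y):=\int_\TT E(y)\,d\mu,\qquad y\in\On.
\]
This is a state because $E$ is unital and positive. By \eqref{eq:E} it has the
stated values and extends $\rho$. Uniqueness holds because the given monomials
and their adjoints span a dense subspace.

(2) If a state $\phi$ extends $\rho$, then $\phi(e)=1$. Hence
$f\mapsto\phi(f(U))$ is a state of $C(\TT)$, given by some $\mu\in P(\TT)$, and
$\phi(y)=\phi(eye)=\int E(y)\,d\mu$.

(3) The correspondence is affine, and it is onto by (2). It is injective since
$\tilde\rho[\mu,\xi_p](w^m)=\int z^m\,d\mu$ for all $m\ge0$. As $\rho$ is pure,
its extensions form a face of the state space of $\On$. The pure extensions are
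the extreme points of this face, so they correspond to the point masses.

(4), (5) Let $M_\mu$ be the multiplication representation of $C(\TT)$ on
$L^2(\TT,\mu)$. In $\sigma[\rho,\xi_p,M_\mu]$ the constant function
$1\in L^2(\TT,\mu)$ implements $\tilde\rho[\mu,\xi_p]$. It is a cyclic vector:
by Proposition~\ref{prop:sigma}(1), the powers of $w$ and $w^*$ send it to the
functions $\z^m$, $m\in\ZZ$, whose closed span is the cyclic subspace
$L^2(\TT,\mu)$. So $\sigma[\rho,\xi_p,M_\mu]$ is the GNS representation of
$\tilde\rho[\mu,\xi_p]$.

By spectral theory, $M_\mu$ and $M_\nu$ are unitarily equivalent if and only if
$\mu$ and $\nu$ are equivalent, and disjoint if and only if $\mu\perp\nu$. Also
$M_\nu\circ\tau_\lambda\ue M_{\nu'}$ for a translate $\nu'$ of $\nu$. Thus (4) is
Proposition~\ref{prop:sigma}(2), and (5) is Lemma~\ref{lem:period}(2) together
with Proposition~\ref{prop:compare}.
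\end{proof}

\begin{cor}
The pure extensions of $\rho$ are mutually disjoint and form a single orbit of
the gauge action. The stabilizer of each is the group of $p$th roots of unity.
\end{cor}

\begin{proof}
The pure extensions are the states $\phi_c(y)=E(y)(c)$ for $c\in\TT$. They are
mutually disjoint by Theorem~\ref{thm:ext}(4), and
$\phi_c\circ\gamma_\lambda=\phi_{\lambda^pc}$ by \eqref{eq:phase}.
\end{proof}

\section{Conjugacy of endomorphisms.}\label{sec:endo}

The endomorphisms classified in \cite{fl} are defined by explicit formulas, so
we first check that our representations obey those formulas. For $0\le i<p$ let
$(\pi_i,\Hh_i,\xi_i)$ be the GNS triple of $\beta^{*i}\rho$. The representation
$\tilde\pi[\rho,\xi_p,\theta]$ of \cite[Notation~2.4]{fl} acts on
$\bigoplus_{i=0}^{p-1}\Hh_i\otimes\Kk_\theta$, with $v_a$ acting by
\begin{equation}\label{eq:model}
\pi_i(x)\xi_i\otimes\eta\longmapsto
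\begin{cases}
\pi_{i+1}(v_axv_1^*)\xi_{i+1}\otimes\eta&\text{if }i<p-1,\\
\pi_0(v_axv_1^*)\xi_p\otimes\theta(\z)\eta&\text{if }i=p-1.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:model}
The representation $\sigma=\sigma[\rho,\xi_p,\theta]$ is essential, and
\[
V(\pi_i(x)\xi_i\otimes\eta):=\sigma(xv_1^i)\eta,
\qquad x\in\F,\ \eta\in\Kk_\theta,\ 0\le i<p,
\]
defines a unitary for which $V^*\sigma(v_a)V$ is the operator \eqref{eq:model}.
\end{lemma}

\begin{proof}
For $x,y\in\F$ and $0\le i,j<p$ we have
$E(v_1^{*j}y^*xv_1^i)=\delta_{ij}\,\beta^{*i}\rho(y^*x)1$, so $V$ is a
well-defined isometry. Since $\sigma(w)$ and $\sigma(w^*)$ map $\Kk_\theta$ onto
itself, the set $\sigma(\Gg_k)\Kk_\theta$ depends only on $k$ modulo $p$. Any
$p$ consecutive such sets therefore span a dense subspace. Taking $0\le k<p$
shows that $V$ is onto, and taking $1\le k\le p$ shows that $\sigma$ is
essential. Formula \eqref{eq:model} follows from
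$v_axv_1^i=(v_axv_1^*)v_1^{i+1}$; when $i=p-1$ we also use
$\sigma(v_1^p)\eta=\sigma(u^*)\theta(\z)\eta$ and $\pi_0(u^*)\xi_0=\xi_p$.
\end{proof}

The closed span $\Ee$ of the $v_a$ is a Hilbert space with $g^*f=\ip fg1$, and
each unitary $W$ on $\Ee$ extends to an automorphism $\gamma_W$ of $\On$. For
essential representations $\sigma$ and $\sigma'$ we have the following criterion
\cite[Proposition~2.4]{laca1}:
\begin{equation}\label{eq:conj}
\Ad\sigma\text{ is conjugate to }\Ad\sigma'
\iff\sigma\circ\gamma_W\ue\sigma'\text{ for some }W.
\end{equation}
The reason is that $\Ad\sigma$ and $\sigma(\Ee)$ determine each other. Indeed,
the relations $\Ad\sigma(A)T=TA$ for $T\in\sigma(\Ee)$ determine $\Ad\sigma$;
and if an operator $T$ satisfies them for all $A$, then each $\sigma(v_a)^*T$ is
a scalar, so that $T=\sum_a\sigma(v_a)\sigma(v_a)^*T\in\sigma(\Ee)$.

By \eqref{eq:phase} and uniqueness of minimal dilations,
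\begin{equation}\label{eq:gauge}
\sigma[\rho,\lambda^p\xi_p,\theta]
\ue\sigma[\rho,\xi_p,\theta\circ\tau_{\lambda^p}]
\ue\sigma[\rho,\xi_p,\theta]\circ\gamma_\lambda.
\end{equation}
So the conjugacy class of $\alpha_{\rho,\theta}:=\Ad\sigma[\rho,\xi_p,\theta]$
is unaffected by changing the linking vector or translating $\theta$. By
Lemma~\ref{lem:model} it is the class with the same name in \cite{fl}.

\begin{theorem}[Fowler--Laca]\label{thm:conj}
Let $\rho$ and $\omega$ be periodic pure essential states of $\F$, and let
$\theta$ and $\psi$ be representations of $C(\TT)$. For $\alpha_{\rho,\theta}$
to be conjugate to $\alpha_{\omega,\psi}$ it is necessary and sufficient that

\medskip

\textup{(I)} the quasi-orbit of $\omega$ is that of $\rho\circ\gamma_W$ for some
unitary $W$ on $\Ee$, and

\medskip

\textup{(II)} $\theta\ue\psi\circ\tau_\lambda$ for some $\lambda\in\TT$.
\end{theorem}

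\begin{proof}
The automorphism $\gamma_W$ preserves degrees. It also commutes with the shift
$x\mapsto\sum_av_axv_a^*$ of $\F^{**}$, as this sum does not depend on the
orthonormal basis of $\Ee$. So $\rho\circ\gamma_W$ is pure and essential with
period $p$, and its support is $e'=\gamma_W^{-1}(e)$. By Remark~\ref{rem:phase},
$\gamma_W^{-1}(U)\in e'\Gg_pe'$ belongs to a linking vector $\zeta$ for
$\rho\circ\gamma_W$. Since $e'ye'=\gamma_W^{-1}(e\gamma_W(y)e)$, we have
$E[\rho\circ\gamma_W,\zeta]=E\circ\gamma_W$, and hence
\[
\sigma[\rho,\xi_p,\theta]\circ\gamma_W\ue\sigma[\rho\circ\gamma_W,\zeta,\theta].
\]

Necessity now follows from \eqref{eq:conj} and
Proposition~\ref{prop:compare}(2). Conversely, assume (I) and (II). The last
display shows that $\alpha_{\rho,\theta}$ is conjugate to
$\alpha_{\rho\circ\gamma_W,\theta}$. This is conjugate to
$\alpha_{\omega,\theta}$ by Proposition~\ref{prop:compare}(1), and hence to
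$\alpha_{\omega,\psi}$ by (II) and \eqref{eq:gauge}.
\end{proof}

\section{An example.}\label{sec:example}

For periodic product states the isometry $w$ can be written down. Let
$f_1,f_2,\dots$ be unit vectors in $\Ee$ with $f_{i+p}=f_i$, and suppose that
the sequence of lines $\CC f_i$ has no smaller period. The product state
\[
\rho(v_sv_t^*)=\prod_{i=1}^k\ip{v_{s_i}}{f_i}\ip{f_i}{v_{t_i}},
\qquad\abs s=\abs t=k,
\]
is pure and essential with period $p$ \cite[\S4]{laca1}. For a unit vector
$g\in\Ee$, the state $\rho(g^*\cdot g)$ is the product state of the sequence
$(g,f_1,f_2,\dots)$. Hence the isometry $w=f_1f_2\cdots f_p$ satisfies
$\rho(w^*\cdot w)=\rho$. It therefore commutes with $e$, and $we$ belongs to a
linking vector $\xi_p$ by Remark~\ref{rem:phase}. The extensions of $\rho$
vanish in degrees not divisible by $p$, and are otherwise determined by
\[
\tilde\rho[\mu,\xi_p]\bigl(x(f_1\cdots f_p)^m\bigr)
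=\rho(x)\int_\TT z^m\,d\mu(z),\qquad x\in\F,\ m\ge0.
\]
These are the extensions found in \cite[Theorem~3.1]{fowler} for such $\rho$.
When $p=1$ and $\mu$ is a point mass they are the Cuntz states.

\end{document}
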